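# Universal Rates for Language Generation from Arbitrary Collections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generator sees $n$ i.i.d. examples from an unknown language and must output a new string of that language. For countable collections of languages, the error can be made to decay exponentially. We determine which learning rates occur for arbitrary collections.

For randomized generators, a collection that admits any rate admits an exponential rate. We characterize these collections exactly, and we give a formula for the least asymptotic error of every collection. For deterministic generators, every rate that is not faster than exponential is the optimal rate of some collection.

We also show that i.i.d. examples are strictly more helpful than adversarial enumerations, and that reducing the sample to its set of distinct strings can destroy consistency.

## 1. The problem and previous work

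Let $X$ be a countably infinite set of strings, identified with $\mathbb N=\{1,2,\dots\}$ when convenient. A *language* is an infinite subset of $X$. A *collection* $\mathcal C$ is any nonempty set of languages. An *enumeration* of $L$ lists each string of $L$ exactly once.

A *generator* $G$ maps each nonempty finite sequence $\sigma$ to a probability distribution $G(\sigma)$ on $X$. It is *deterministic* if every $G(\sigma)$ is a point mass. As is usual for uncountable collections, we impose no computability requirement.

Write $S(\sigma)$ for the set of entries of $\sigma$. Define the *loss*
$$\ell(\mu;S,L)=1-\mu(L\setminus S).$$
A distribution $P$ is *valid* if its support is some $L\in\mathcal C$. The error of $G$ is then
$$e_n(G,P)=\mathbb E_{\sigma\sim P^n}\,\ell(G(\sigma);S(\sigma),L).$$
The generator is *consistent* if $e_n(G,P)\to0$ for every valid $P$.

A *rate* is a nonincreasing function $R:\mathbb N\to(0,1]$ tending to $0$. Following [BHMHY21, KMV25], $G$ *achieves* $R$ if for every valid $P$ there are $C,c>0$ such that
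$$e_n(G,P)\le C\,R(\lceil cn\rceil)\quad\text{for all }n.$$
Call $R$ *moderate* if $R(n)\ge e^{-\kappa n}$ for some $\kappa>0$ and all $n$. In that case, for every $a>0$,
$$e^{-an}\le e^{\kappa}R(\lceil an/\kappa\rceil).\tag{1}$$

We answer two questions. Which rates occur for arbitrary collections? Is generation from random examples equivalent to generation from adversarial enumerations?

**Best previous results.**

- Kleinberg and Mullainathan [KM24] showed that every countable collection is *generatable in the limit*: some deterministic generator errs only finitely often on every enumeration of every member.
- Kalavasis, Mehrotra and Velegkas [KMV25] introduced the statistical model of generation and proved that every countable collection admits the rate $e^{-n}$.
- Li, Raman and Tewari [LRT25] asked which arbitrary collections are generatable in the limit. Li, Han, Jiang and Gao [LHJG26] gave the answer. One must be able to assign a finite set $T(L)\subseteq L$ to each $L\in\mathcal C$ so that, for finite $S$, every nonempty family $\{L:T(L)\subseteq S\subseteq L\}$ has infinite intersection. This condition immediately gives an exponential rate. We show that it is not necessary for one.
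- Panigrahi, Wei and Zhang [PWZ26] allowed infinitely many errors on adversarial enumerations and proved a strict hierarchy in their limiting frequency. Li, Raman and Tewari [LRT26] characterized finite-horizon mistake bounds and realized essentially all growth profiles. Both results concern deterministic generators and adversarial data.

The error in [KMV25] is the probability that the support of $G(\sigma)$ is not contained in $L\setminus S(\sigma)$. Replacing $G(\sigma)$ by the least point of its support shows that this corresponds to our deterministic model. They mention a random choice of generator as a possible extension, which corresponds to our general model. We treat both.

Related work covers agnostic statistical generation [HP26], the use of randomness to improve breadth [CLSWZ26], and the failure of randomized generators on the collection of all languages [HKMV25]. To our knowledge, no classification of statistical rates for arbitrary collections was known.

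## 2. Results

Our starting point is the central device of [PWZ26]. Strings are grouped into finite boxes, possibly placed on a tree. A language may omit a prescribed fraction of each box, and the adversary spends these omissions on the generator's outputs. We use this device for our lower bounds. We also show that every collection admitting a rate has boxes of this kind.

For a family $\mathcal F$ of languages and a finite set $S$, put
$$h(\mathcal F,S)=\inf_\mu\ \sup_{L\in\mathcal F}\ \ell(\mu;S,L),\qquad h(\emptyset,S)=0.$$
Finitely supported rational distributions are dense in total variation. So $h(\mathcal F,S)=0$ says that, for every $\varepsilon>0$, there is a box (a finite multiset) of unseen strings of which each $L\in\mathcal F$ omits at most an $\varepsilon$ fraction.

As in [LHJG26], a *witness assignment* $T$ gives each $L\in\mathcal C$ a finite set $T(L)\subseteq L$. Define
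$$\mathcal C_T(S)=\{L\in\mathcal C:T(L)\subseteq S\subseteq L\},\qquad h(T)=\sup_S h(\mathcal C_T(S),S).$$
Here and below, $S$ ranges over nonempty finite sets. Consider two conditions.

- **(W)** Some witness assignment has $h(T)=0$.
- **(A)** $\mathcal C$ is the union of an increasing sequence $\mathcal C_1\subseteq\mathcal C_2\subseteq\cdots$ such that $h(\{L\in\mathcal C_m:S\subseteq L\},S)=0$ for all $m$ and $S$.

**Theorem 1 (randomized rates).** Condition (A) implies (W). For every collection, the achievable rates are:

1. all rates, if (A) holds;
2. exactly the moderate rates, if (W) holds and (A) fails;
3. none, if (W) fails.

In case 3, for every $G$ and every rate $R$, some valid $P$ has $e_n(G,P)>R(n)$ infinitely often.

Define the *error floor*
$$\varphi(\mathcal C)=\inf_G\ \sup_{P\text{ valid}}\ \limsup_{n\to\infty} e_n(G,P).$$

**Theorem 2 (asymptotic error).**

- (a) $\varphi(\mathcal C)=\inf_T h(T)$.
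- (b) Let $\beta\in[0,1]$. Some generator has $\limsup_n e_n\le\beta$ for every valid $P$ if and only if some generator has limsup loss at most $\beta$ along every enumeration of every $L\in\mathcal C$.
- (c) Every $\beta\in[0,1]$ is the floor of some collection. Some collection has floor $0$ but no consistent generator.

Thus a rate exists exactly when the infimum in (a) is zero and is attained.

**Theorem 3 (deterministic rates).**

- (a) For every moderate $R$, there is a collection on which a deterministic generator achieves $R$, while every deterministic $G$ has a valid $P$ with $e_n(G,P)\ge R(12n)/32$ infinitely often. This collection satisfies (A).
- (b) If a deterministic generator achieves a rate that is not moderate, then deterministic generators achieve every rate.
- (c) There is a collection on which a deterministic generator achieves $e^{-n}$, but every deterministic generator has an enumeration of some member on which its fraction of erroneous steps has limsup $1$.

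Parts (a) and (b) determine all possible optimal rates for deterministic generators. Part (c) contrasts with language identification, where Angluin [A88] showed that sampling from arbitrary valid distributions gives no advantage over enumeration.

**Theorem 4 (the sample set is not enough).** Some collection has a consistent generator, but no consistent generator that depends only on $S(\sigma)$ and the length of $\sigma$. This collection admits no rate.

For generation in the limit, the observed set always suffices [LHJG26]. Theorem 4 shows that this fails for vanishing error.

All three cases of Theorem 1 occur. A single language gives case 1. Two languages sharing exactly one string $x$ give case 2: unshared strings serve as witnesses, while $h(\mathcal C,\{x\})=1/2$. Case 3 occurs with a consistent generator by Theorem 4, and without one by Theorem 2(c).

## 3. Two lemmas

A *chain* is a sequence $\pi=((S_1,k_1),\dots,(S_t,k_t))$, where $S_1\subseteq\dots\subseteq S_t$ are nonempty finite sets and $k_i\in\mathbb N$. Write
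$$|\pi|=t,\qquad S_\pi=S_t,\qquad \varepsilon_\pi=2^{-t-k_t}.$$
An infinite chain *exhausts* $L$ if the union of its sets is $L$. The numbers $k_i$ let us demand higher accuracy without revealing more strings.

The first lemma turns a chain into a distribution. Simulating an enumeration by rapidly decaying probabilities goes back to [A88] and is used in [KMV25].

**Lemma 5.** To each chain $\pi$ of length $t$ one can attach a distribution $Q_\pi$ with support $S_\pi$ and an integer $n=n_\pi\ge t+k_t$ such that:

1. $Q_\pi^n\{\sigma:S(\sigma)=S_\pi\}\ge1-\varepsilon_\pi$.
2. Some set of at most $2^{12n}$ sequences has $Q_\pi^n$-probability at least $1/2$.
3. For every infinite chain exhausting $L$, there is one distribution $P$ with support $L$ such that $P^{n_\pi}\ge(1-\varepsilon_\pi)Q_\pi^{n_\pi}$ pointwise, for every prefix $\pi$.

Moreover, $n_\pi$ depends only on the numbers $|S_i|$ and $k_i$.

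*Proof.* We index the quantities attached to prefixes by their lengths. Let $\Pr(J=j)=2^{-j}$ for $j\ge1$. Let $\gamma_S$ be the law of the $\min(J,|S|)$-th smallest element of $S$.

Start with $a_1=1$ and define
$$Q_t=(1-a_t)Q_{t-1}+a_t\gamma_{S_t}.$$
Let $n_t$ be the least $n\ge t+k_t$ with $|S_t|(1-a_t2^{-|S_t|})^n\le\varepsilon_t$. Put
$$a_{t+1}=\tfrac12\min(a_t,\varepsilon_t/n_t).$$
Each string of $S_t$ has $Q_t$-mass at least $a_t2^{-|S_t|}$, so a union bound gives part 1.

For part 2, $Q_t$ is a mixture in which $\gamma_{S_i}$ has weight at most $a_i\le2^{1-i}$. A draw is therefore determined by a pair $(I,J)$ of positive integers with $\mathbb E(I+J)\le6$. By Markov's inequality, with probability at least $1/2$ the $2n$ integers that determine $n$ draws sum to at most $12n$. There are $\binom{12n}{2n}\le2^{12n}$ such tuples.

For part 3, let
$$P=\sum_{i\ge1}a_i\prod_{j>i}(1-a_j)\,\gamma_{S_i}.$$
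The weights are positive. The first $t$ terms sum to $\prod_{j>t}(1-a_j)\,Q_t$, and
$$\prod_{j>t}(1-a_j)\ge1-2a_{t+1}\ge1-\varepsilon_t/n_t.$$
Hence $P$ is a probability distribution with support $L$, and $P\ge(1-\varepsilon_t/n_t)Q_t$. Bernoulli's inequality finishes the proof. ∎

Given a generator $G$, let $\nu_\pi$ be the average of $G(\sigma)$ over $\sigma\sim Q_\pi^{n_\pi}$ conditioned on $S(\sigma)=S_\pi$. For $P$ and $L$ as in part 3, this conditional law is within total variation $2\varepsilon_\pi$ of $P^{n_\pi}$. Therefore
$$\bigl|\ell(\nu_\pi;S_\pi,L)-e_{n_\pi}(G,P)\bigr|\le2\varepsilon_\pi.\tag{2}$$

The second lemma adapts the search through unconfirmed histories of [LHJG26], a relative of the locking sequences of [BB75]. The new feature is that one witness works for every accuracy parameter $k$.

Suppose each chain is given a threshold $\theta_\pi$. For $A\subseteq X$, call $\pi$ *$A$-bad* if $\ell(\nu_\pi;S_\pi,A)\ge\theta_\pi$.

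**Lemma 6.** Suppose that, for every $L\in\mathcal C$, every infinite chain exhausting $L$ has only finitely many $L$-bad prefixes. Then there are a witness assignment $T$ and chains $\pi(S,k)$ such that:

- $\pi(S,k)$ ends in $(S,k)$, and its length does not depend on $k$;
- if $L\in\mathcal C_T(S)$, then $\pi(S,k)$ is not $L$-bad for any $k$.

*Proof.* We use two facts. An $L$-bad chain is $A$-bad for every $A\subseteq L$. By continuity of measure, a chain that is not $L$-bad fails to be $A$-bad for some finite $A\subseteq L$, and hence for all supersets of that $A$.

List all chains in a fixed sequence, and write $[j]=\{1,\dots,j\}$. For $A\subseteq X$, let $\rho_0^A$ be the empty sequence. Let $\rho_j^A$ be the first $A$-bad chain $\pi$ that properly extends $\rho_{j-1}^A$ and satisfies
$$A\cap[j]\subseteq S_\pi\subseteq A.$$
If there is no such chain, the construction stops.

For finite $S$, take the last defined term among $\rho_0^S,\dots,\rho_{|S|}^S$ and append $(S,k)$. This is $\pi(S,k)$.

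Fix $L\in\mathcal C$. Its construction has a last term $\rho_r^L$, since otherwise it would produce a chain exhausting $L$ with infinitely many $L$-bad prefixes. Choose a finite $T(L)\subseteq L$ such that:

- $|T(L)|\ge r$;
- $T(L)$ contains $L\cap[r+1]$ and all sets occurring in $\rho_r^L$;
- every chain that is listed before one of $\rho_1^L,\dots,\rho_r^L$ and is not $L$-bad is also not $T(L)$-bad.

The last requirement concerns finitely many chains, so it can be met.

Let $T(L)\subseteq S\subseteq L$. Then $S\cap[j]=L\cap[j]$ for $j\le r+1$. We show by induction that $\rho_j^S=\rho_j^L$ for $j\le r$. The chain $\rho_j^L$ is a candidate for $\rho_j^S$, because it is $S$-bad and its sets lie in $S$. Any earlier candidate would be $T(L)$-bad, and hence $L$-bad. It would then be an earlier candidate for $\rho_j^L$, which is impossible.

Since $|S|\ge r$, the chain $\pi(S,k)$ properly extends $\rho_r^L$. Its last set lies between $L\cap[r+1]$ and $L$. As $\rho_{r+1}^L$ does not exist, $\pi(S,k)$ is not $L$-bad. ∎

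## 4. The characterizations

### Proof of Theorem 1

**(W) gives every moderate rate.** Suppose $h(T)=0$. On a sample of length $n$ with set $S$, output a distribution with loss at most $e^{-n}$ for all $L\in\mathcal C_T(S)$. If $P$ has support $L$, then
$$e_n\le e^{-n}+\sum_{x\in T(L)}(1-P(x))^n.$$
Now apply (1). Note that this generator depends only on $S$ and $n$.

**Any rate gives (W).** Suppose $G$ achieves $R$. Set
$$\theta_\pi=|\pi|\,R\bigl(\lceil n_\pi/|\pi|\rceil\bigr)+3\varepsilon_\pi.$$
Take an infinite chain exhausting $L\in\mathcal C$. Let $P$ be its distribution from Lemma 5, and let $C,c$ be the constants for $P$. By (2), no prefix of length at least $\max(C,1/c)$ is $L$-bad.

Lemma 6 therefore gives a single $T$ with
$$h(\mathcal C_T(S),S)\le\theta_{\pi(S,k)}\quad\text{for all }S,k.$$
Fix $S$ and let $k\to\infty$. The length of $\pi(S,k)$ stays fixed, while $n_{\pi(S,k)}\to\infty$ and $\varepsilon_{\pi(S,k)}\to0$. So the right side tends to $0$, and $h(T)=0$.

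**(A) gives every rate.** Given $R$, on a sample of length $n$ with set $S$, output a distribution with loss at most $R(n)$ for all $L\in\mathcal C_n$ containing $S$. For a target in $\mathcal C_m$, this gives $e_n\le R(n)$ for $n\ge m$. The constant $C$ covers smaller $n$. By the previous step, (A) also implies (W).

**A rate that is not moderate gives (A).** Suppose $G$ achieves such an $R$. Then $\liminf_kR(k)^{1/k}=0$. Let $P_L$ be proportional to $2^{-x}$ on $L$, so that $P_L(x)\ge2^{-x}$ for $x\in L$. The families
$$\mathcal C_m=\{L\in\mathcal C:\ e_n(G,P_L)\le mR(\lceil n/m\rceil)\text{ for all }n\}$$
increase to $\mathcal C$.

Fix $m$ and $S$. For $k\ge|S|$, take a sequence $\sigma_k$ of length $mk$ with set $S$. If $S\subseteq L\in\mathcal C_m$, then $P_L^{mk}(\sigma_k)\ge2^{-mk\max S}$. Hence
$$\ell(G(\sigma_k);S,L)\le m\bigl(2^{m\max S}R(k)^{1/k}\bigr)^k.\tag{3}$$
This bound does not depend on $L$, and its infimum over $k$ is $0$. So (A) holds.

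Finally, if $e_n(G,P)\le R(n)$ eventually for every valid $P$, then $G$ achieves $R$. This proves the assertion about case 3. ∎

### Proof of Theorem 2(a) and (b)

**(a)** Given $T$ and $\eta>0$, output on sample set $S$ a distribution with loss at most $h(T)+\eta$ throughout $\mathcal C_T(S)$. The sample contains $T(L)$ with probability tending to $1$. Thus $\varphi(\mathcal C)\le\inf_Th(T)$.

Conversely, let $\theta>\varphi(\mathcal C)$. Choose $G$ with $\limsup_ne_n(G,P)<\theta$ for all valid $P$. By (2), Lemma 6 applies with $\theta_\pi=\theta$. Putting $g(S)=\nu_{\pi(S,1)}$, we obtain
$$T(L)\subseteq S\subseteq L\ \Longrightarrow\ \ell(g(S);S,L)<\theta\qquad(L\in\mathcal C).\tag{4}$$
So $h(T)\le\theta$.

**(b)** Given a generator for i.i.d. samples, respond to $x_1,\dots,x_t$ with $\nu_\pi$, where
$$\pi=((\{x_1\},1),\dots,(\{x_1,\dots,x_t\},1)).$$
By (2), the limsup loss along every enumeration is at most $\beta$.

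Conversely, given a generator for enumerations, run it on the i.i.d. sample with repetitions removed and order preserved. Almost surely, the infinite sequence obtained in this way enumerates the target. The reverse Fatou lemma gives $\limsup_ne_n\le\beta$. ∎

**Remark 7.** In the first reduction in (b), $n_\pi$ depends only on $t$. So if the original generator depends only on the sample set and the sample length, the new generator depends only on $\{x_1,\dots,x_t\}$.

## 5. Box collections

Partition $X$ into finite boxes $B_1,B_2,\dots$ with integer budgets $0\le d_i<|B_i|$. The associated *box collection* is
$$\{L\subseteq X:\ |B_i\setminus L|\le d_i\text{ for all }i\}.$$
This is the construction of [PWZ26], with "at most" in place of "exactly". A version with unit budgets appears in [LRT26].

We build hard targets in rounds. To *close* a box is to fix permanently which of its strings are deleted. Each round closes finitely many boxes. It ends by also closing the first open box, with no deletions.

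Let $S_t$ be the set of surviving strings in the boxes closed before round $t$. The sets $S_t$ increase to a language $L$, which belongs to the collection if the budgets are respected. Every string in a box closed before round $t$ lies outside $L\setminus S_t$, so outputting it in round $t$ is an error.

### Proof of Theorem 2(c)

**Every floor occurs.** Take $|B_i|=i$ and $d_i=\lfloor\beta(i-1)\rfloor$. A uniform string from a box disjoint from the sample has loss at most $\beta$. So $\varphi\le\beta$.

Suppose $\varphi<\theta<\beta$, and take $T$ and $g$ from (4). Choose $\eta\in(0,\beta)$ with $(1-\eta)(\beta-\eta)>\theta$. First close, with no deletions, the finitely many boxes with $d_i/i<\beta-\eta$. These include $B_1$.

In round $t$, choose finitely many boxes carrying at least $1-\eta$ of the mass of $g(S_t)$. Close each open one by deleting its $d_i$ heaviest strings. Then
$$\ell(g(S_t);S_t,L)\ge(1-\eta)(\beta-\eta)>\theta$$
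for all $t$. This contradicts (4) once $S_t\supseteq T(L)$.

**Floor zero without consistency.** For each $k\ge1$, take infinitely many boxes of size $2^k$, called type $k$. Let $\mathcal C$ consist of the sets $L$ such that, for each $k$, all but finitely many type-$k$ boxes have at most one string outside $L$.

Fix $k$. On $n$ examples, output a uniform string from a type-$k$ box that is disjoint from the sample and is not among the first $n$ boxes of that type. The error is eventually at most $2^{-k}$. Thus $\varphi=0$.

By Theorem 2(b), it remains to show that no generator has vanishing loss on all enumerations. Close one box with no deletions, and start a counter at $k=1$. In round $t$, enumerate the remaining strings of $S_t$, and let $\mu$ be the generator's last output.

- Suppose the closed boxes and the boxes of type at most $k$ together have mass at least $1/2$. Choose finitely many of them with total mass at least $1/3$. Close each open one by deleting its heaviest string. The loss is at least $2^{-k}/3$.
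- Otherwise, choose finitely many open boxes of type greater than $k$ with total mass at least $1/3$. Delete them entirely and increase $k$ by one. The loss is at least $1/3$.

Boxes of a given type are deleted entirely in only finitely many rounds, so $L\in\mathcal C$. Either the counter stabilizes or the second case occurs infinitely often. In both cases the loss does not tend to $0$. ∎

### Proof of Theorem 3

Deterministic generators can extract random bits from the sample by von Neumann's method [vN51]. Group the examples into consecutive pairs. For each pair of unequal strings, record whether the smaller comes first. Let $M$ be the number of recorded bits.

Condition on the unordered pairs and on any leftover example. This fixes $M$ and the sample set, and the bits are then independent and uniform. Moreover, $M$ is binomial with parameters $\lfloor n/2\rfloor$ and $1-\sum_xP(x)^2>0$. Hoeffding's inequality gives $a,C>0$, depending on $P$, such that
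$$\Pr(M<an)\le Ce^{-an}.\tag{5}$$

**(a)** Choose integers $m_k\ge1$ with $R(k)/4<2^{-m_k}\le R(k)/2$. For each $k$, take infinitely many boxes of *type* $k$, with size $2^{k+m_k}$ and budget $2^k$. Since $2^{-m_k}\to0$, the box collection satisfies (A) with $\mathcal C_m=\mathcal C$.

*Upper bound.* Since $R$ is moderate, there is an integer $b$ with $k+m_k\le bk$ for all $k$. Put $k=\lfloor M/b\rfloor$. If $k\ge1$, use the extracted bits to choose a uniform string from the first type-$k$ box disjoint from the sample. The conditional error is at most $R(k)$. If $k=0$, output anything. By (5), for large $n$,
$$e_n\le R(\lceil an/(2b)\rceil)+Ce^{-an}.$$
By (1), this generator achieves $R$.

*Lower bound.* Let $G$ be deterministic. First close one box with no deletions. In round $t$, let $\pi=((S_1,1),\dots,(S_t,1))$ and $n=n_\pi$. Here $\varepsilon_\pi\le1/4$.

By parts 1 and 2 of Lemma 5, there is a set $E$ of at most $2^{12n}$ sequences, all with set $S_t$, such that $Q_\pi^n(E)\ge1/4$. Give each string $z$ the weight
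$$\lambda(z)=Q_\pi^n\{\sigma\in E:G\text{ outputs }z\text{ on }\sigma\}.$$
At most $2^{12n}$ strings have positive weight. Close every open box containing one of them, and spend its budget on its heaviest strings. There are three kinds of boxes.

- In a previously closed box, all the weight is on errors.
- In a newly closed box of type $k\ge12n$, all the weight is deleted.
- In a newly closed box of type $k<12n$, at least a fraction $2^{-m_k}>R(12n)/4$ of the weight is deleted.

So, for the final language $L$, the $Q_\pi^n$-probability of error is at least $R(12n)/16$. Part 3 of Lemma 5 gives a single $P$ with support $L$ such that, in every round,
$$e_n(G,P)\ge\tfrac34\cdot R(12n)/16\ge R(12n)/32.$$
Since $n\ge t$, this holds for infinitely many $n$.

**(b)** For a deterministic generator, the loss in (3) is $0$ or $1$. Choose $k$ so that the bound is below $1$. We obtain, for all $m$ and $S$, a string outside $S$ that lies in every $L\in\mathcal C_m$ containing $S$. On $n$ examples, output this string with $m=n$. The error is then eventually zero for each target, so every rate is achieved.

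**(c)** Take the box collection with $d_i=2^{4^i}$ and $|B_i|=d_i^2$.

Given $M\ge8$ extracted bits, choose the largest $i$ with $2\cdot4^i\le M$ and output a uniform string of $B_i$. Then $d_i\ge2^{M/8}$, so the conditional error is at most
$$(d_i+n)/d_i^2\le(n+1)2^{-M/8}.$$
By (5), this generator achieves an exponential rate.

For the adversary, order $X$ box by box. At each step, show the least string that has been neither shown nor deleted. Then delete the generator's output, provided it has not been shown and its box has budget left. This enumerates a member of the collection.

Let $s_i=\sum_{j<i}|B_j|\le2\sqrt{d_i}$, and consider a time $t$ with $s_i\le t\le d_i$. Every string in the boxes before $B_i$ has been shown or deleted. Fewer than $d_i$ deletions have been made, so every box $B_j$ with $j\ge i$ has budget left. The output at time $t$ is therefore an error. The fraction of errors up to time $d_i$ is at least $1-2/\sqrt{d_i}$, which tends to $1$. ∎

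**Remark 8.** The reverse separation also holds. In [PWZ26], each node at depth $i$ of the infinite binary tree carries $i$ strings, and a language consists of the strings along one ray. They give a deterministic generator whose errors have frequency $0$ on every enumeration.

The floor of this collection is at least $1/2$. Otherwise, take $g$ from (4) with $\theta=1/2$. Let $S_t$ consist of the strings on the first $t$ nodes, and descend to a child whose subtree has $g(S_t)$-mass at most $1/2$. The loss is always at least $1/2$, contradicting (4).

## 6. Proof of Theorem 4

### The collection

We now place boxes on a tree. The universe contains *keys* $1,2,\dots$. A *node* is a nonempty finite set $F$ of keys. Each node has infinitely many boxes, all of size $2^{\max F}$. The boxes are pairwise disjoint, contain no keys, and make up the rest of the universe.

A *ray* is the sequence of nonempty finite initial segments of an infinite set of keys. Define
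$$w_L(F)=\sup\{|B\setminus L|/|B|:\ B\text{ is a box at }F\}.$$
Let $\mathcal C$ consist of the sets $L$ that contain infinitely many keys and satisfy $w_L\to0$ along every ray made from keys of $L$.

### A consistent generator

Along an enumeration, call a key a *record* if it exceeds all earlier keys. Let $F_t$ be the set of records by time $t$. Once $F_t$ is nonempty, output a uniform string from a box at $F_t$ that is disjoint from the examples.

The nodes $F_t$ advance without bound along a ray made from keys of $L$. So the loss is at most $w_L(F_t)\to0$. Theorem 2(b) gives a consistent generator for i.i.d. samples.

### No generator using only the set and the length is consistent

Suppose one is. By Remark 7, there is a map $g$ from nonempty finite sets to distributions whose loss vanishes along every enumeration of every member of $\mathcal C$. An increasing sequence of finite sets with union $L$ consists of initial segments of one enumeration. Hence
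$$\ell(g(Z_r);Z_r,L)\to0\quad\text{whenever finite sets }Z_r\text{ increase to }L\in\mathcal C.\tag{6}$$
Moving mass from $Z$ to its complement cannot increase the loss, so we may assume $g(Z)(Z)=0$.

A key $a$ has *height* $a$. A string in a box at $F$ has height $\max F$. For $m<n$, let $D(m,n)$ be the union of the boxes at those nodes whose least element above $m$ exists and is at least $n$. This set shrinks as $n$ grows. If it contains the boxes of one node of a ray, it contains the boxes of all later nodes of that ray.

A *state* is a pair $(S,N)$ of disjoint finite sets of accepted and deleted strings, with $S\ne\emptyset$. A state *extends* another if both of its sets contain the corresponding sets of the other. To *pad* a state, accept the first undecided string in a fixed listing of the universe, and then one undecided key.

In an increasing sequence of states with infinitely many paddings, every string is eventually accepted or deleted, and infinitely many keys are accepted. The *limit* of the sequence is the set of accepted strings.

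**Claim.** Given a state $(S,N)$ and $m,j\ge1$, there are an extension $(S',N')$ and an integer $n>m$ such that:

- (i) $N'\setminus N$ contains at most a $2^{-j}$ fraction of each box;
- (ii) $g(Z)(D(m,n))\le2^{-j-2}$ for every finite $Z\supseteq S'$ disjoint from $N'$.

*Proof.* Suppose not. Starting from $(S,N)$, we extend the state in infinitely many rounds while maintaining (i).

In round $r$, choose $n_r$ greater than $m$, $j$ and all heights in the current state. Since (ii) fails, some finite $Z_r$ contains the accepted strings, avoids the deleted strings, and has $g(Z_r)(D(m,n_r))>2^{-j-2}$.

Choose finitely many boxes in $D(m,n_r)$ with total mass greater than $2^{-j-2}$. By the choice of $n_r$, their sizes are divisible by $2^j$ and they contain no earlier deletions. In each, take the heaviest $2^{-j}$ fraction of the strings, and delete those of positive mass. The deleted strings lie outside $Z_r$ and have total mass at least $2^{-2j-2}$. Accept $Z_r$ and pad. Property (i) is preserved.

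If a node suffers a deletion in round $r$, its least element above $m$ lies in $[n_r,n_{r+1})$. On a fixed ray, all nodes having an element above $m$ share the same least such element. So a ray meets the deletions of at most one round, besides those in $N$.

Each ray therefore has only finitely many nodes with deletions, and the limit $L$ belongs to $\mathcal C$. But the sets $Z_r$ increase to $L$, with loss at least $2^{-2j-2}$. This contradicts (6). ∎

We now build a target on which the loss is infinitely often greater than $1/2$. Start by accepting the key $1$. At stage $j=1,2,\dots$, let $(S,N)$ be the current state and take three steps.

**Step 1.** Choose $m_j$ greater than all heights in $S$. Apply the Claim with $m_j$ and $j$ to obtain $(S'_j,N'_j)$ and $n_j$. Increasing $n_j$ preserves (ii), so assume that $n_j$ exceeds all heights in $S'_j\cup N'_j$. Write $D_j=D(m_j,n_j)$.

**Step 2.** Using the old accepted set $S$, form the auxiliary language
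$$K_j=S\cup\{\text{keys}\ge n_j\}\cup D_j.$$
It has no key strictly between $m_j$ and $n_j$. So on every ray made from its keys, all sufficiently late nodes have their boxes in $D_j$. Thus $K_j\in\mathcal C$.

By (6), there is a finite set $Z_j$ with
$$S\subseteq Z_j\subseteq K_j,\qquad g(Z_j)(K_j\setminus Z_j)>3/4.$$
All strings of $K_j\setminus S$ have height at least $n_j$, so they avoid $S'_j\cup N'_j$.

**Step 3.** For $i<j$, the set $Z_j$ contains $S'_i$ and avoids $N'_i$. By (ii),
$$g(Z_j)\Bigl(\bigcup_{i<j}D_i\Bigr)\le\sum_{i<j}2^{-i-2}<\tfrac14.$$
Choose a finite set
$$H_j\subseteq K_j\setminus\Bigl(Z_j\cup\bigcup_{i<j}D_i\Bigr)\quad\text{with}\quad g(Z_j)(H_j)>\tfrac12.$$
By Step 2, the sets $S'_j\cup Z_j$ and $N'_j\cup H_j$ are disjoint. Move to this state and pad it.

Let $L$ be the limit. The sets $Z_j$ increase to $L$, and $\ell(g(Z_j);Z_j,L)>1/2$ for every $j$. To contradict (6), it remains to show that $L\in\mathcal C$.

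Fix a ray. Suppose a box at one of its nodes meets $H_i$. That box lies in $D_i$, and so do the boxes of all later nodes. These boxes therefore avoid every $H_j$ with $j>i$. Since $H_1\cup\dots\cup H_i$ is finite, only finitely many nodes of the ray have a box meeting $\bigcup_jH_j$.

All other deletions are made in Step 1. For any $r$, those made before stage $r$ affect finitely many nodes. By (i), those made from stage $r$ onward remove at most a fraction $\sum_{j\ge r}2^{-j}=2^{1-r}$ of any box. Hence $\limsup w_L\le2^{1-r}$ along the ray, for every $r$. So $L\in\mathcal C$, which gives the contradiction.

Finally, if $\mathcal C$ admitted a rate, the proof of Theorem 1 would give a consistent generator depending only on the sample set and length. So $\mathcal C$ admits no rate. ∎

## 7. What remains open

Theorem 3 determines which optimal rates occur for deterministic generators, but it does not give a criterion for the deterministic rate of a given collection.

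For randomized generators, we characterize consistency without a rate only through the equivalence in Theorem 2(b). Theorem 4 shows that no condition that yields a generator depending only on the observed set can characterize it.
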